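# A power saving in quantum ergodicity for averaging operators on the sphere and on compact homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider joint eigenfunctions of the Laplacian on $\mathbb S^2$ and of the averaging operator over a free set of algebraic rotations. Brooks, Le Masson and Lindenstrauss showed that at most $O(s/\log s)$ eigenfunctions of degree $s$ deviate from equidistribution by a fixed amount $\varepsilon$. We replace this by $O(s^{1-c\varepsilon^2})$ for Hölder observables, and by $O(se^{-c\varepsilon\sqrt{\log s}})$ for all bounded observables. The results extend to phase space and to homogeneous spaces of all compact simple Lie groups. The main new estimate is that time-averaged observables decay in operator norm on the tree.

## 1. Introduction

### Previous results

Let $g_1,\dots,g_N\in \mathrm{SO}(3)$, $N\ge2$, freely generate a group $\Gamma$. Put
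$$S=\{g_i^{\pm1}\},\qquad q=2N-1,\qquad T=q^{-1/2}\sum_{t\in S}t .$$
The operator $T$ acts on the space $\mathcal H_s$ of spherical harmonics of degree $s$, which has dimension $d=2s+1$. Let $\psi_1,\dots,\psi_d$ be any orthonormal eigenbasis, let $\sigma$ be normalized area, and set
$$X_j(a)=\int a|\psi_j|^2\,d\sigma-\int a\,d\sigma .$$

Brooks, Le Masson and Lindenstrauss [BLL] proved that $d^{-1}\sum_j|X_j(a)|^2\to0$ for continuous $a$. When the $g_i$ have algebraic entries and $\|a\|_\infty\le1$, they proved
$$\frac1d\sum_j|X_j(a)|^2\le \frac C{\log s},\qquad\text{hence}\qquad \#\{j:|X_j(a)|>\varepsilon\}\le\frac{Cd}{\varepsilon^2\log s}. \tag{1}$$
To my knowledge, (1) is still the best bound for this class of eigenbases. The closest related results are the following.

- Brooks and Le Masson [BL] bounded the $L^p$ norms of these eigenfunctions.
- The quantum ergodicity and mixing theorems for large graphs [AL, BLS] are mean-square statements, even under the strong convergence hypothesis used in [BLS].
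- For Anosov geodesic flows, Zelditch [Z] bounded all moments and Anantharaman and Rivière [AR] obtained a power saving. They use Egorov's theorem and the chaotic behaviour of the geodesic flow, which is absent on the sphere.
- For eigenfunctions of *all* Hecke operators on $\mathbb S^2$, quantum unique ergodicity is conjectured in [BSS]. See [SG] for results under the Lindelöf hypothesis. The $L$-function methods of that setting do not apply to general rotations, and I claim no improvement on them.

### New results

**Theorem 1.** *Suppose that the $g_i$ have algebraic entries, and let $0<\gamma\le1$. There are $c,C>0$, depending only on $S$ and $\gamma$, such that the following hold for every $s$, every orthonormal eigenbasis and every $\varepsilon>0$.*

*(a) If $\|a\|_{C^\gamma}\le1$, then $\#\{j:|X_j(a)|>\varepsilon\}\le 2\,d^{\,1-c\varepsilon^2}$.*

*(b) If $\|a\|_\infty\le1$, then $\#\{j:|X_j(a)|>\varepsilon\}\le 2d\,\exp(-c\varepsilon\sqrt{\log d})$.*

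*(c) Let $0<\varepsilon,v\le\frac12$. The number of $j$ such that $|X_j(1_\Omega)|>\varepsilon\sigma(\Omega)$ for some spherical cap $\Omega$ with $\sigma(\Omega)\ge v$ is at most*
$$Cd\,(\varepsilon v)^{-3}\exp\Big(-\frac{c\,\varepsilon^2v\log d}{\log(1/\varepsilon v)}\Big).$$

By uniform approximation, (a) gives a power saving for every continuous $a$ and fixed $\varepsilon$. Integrating (b) recovers (1) and bounds the $p$-th moment by $(Cp/\sqrt{\log d})^p$ for all $p\ge1$.

By (c), a proportion $1-o(1)$ of the eigenfunctions equidistribute simultaneously in all caps of area at least $v$, provided $v\log s/(\log\log s)^2\to\infty$. A union bound using the variance estimates of [BLL] requires $v\sqrt{\log s}\to\infty$.

Parts (a) and (b) are cases of a general theorem. Let $G$ be a compact connected Lie group with simple Lie algebra, equipped with Haar probability measure and a bi-invariant Riemannian distance. Let $g_1,\dots,g_N$ freely generate a dense subgroup $\Gamma$, and define $S,q,T$ as above. In $\mathrm{SO}(3)$ density is automatic, since proper closed subgroups are virtually abelian. Call $S$ *algebraic* if the matrices $\operatorname{Ad}g_i$ have algebraic entries in some basis.

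Let $(\pi,E)$ be a unitary representation of $G$ of finite dimension $d$. Let $D$ be the least dimension of an irreducible constituent, and let $(\psi_j)$ be an orthonormal eigenbasis of $\pi(T)$. For an operator $A$ put
$$\alpha_hA=\pi(h)A\pi(h)^{-1},\qquad \|A\|_\gamma=\|A\|+\sup_{h\ne1}\frac{\|\alpha_hA-A\|}{\operatorname{dist}(h,1)^\gamma},$$
$$\langle A\rangle=\int_G\alpha_hA\,dh,\qquad X_j(A)=\big\langle (A-\langle A\rangle)\psi_j,\psi_j\big\rangle .$$

Let $\theta(g)=\min(1,\|\operatorname{Ad}g-1\|)$, and let $\theta_R$ be its minimum over nontrivial elements of $\Gamma$ of length at most $R$. Since $\Gamma$ has trivial centre, $\theta_R>0$. Let $R(D)$ be the largest integer $R\ge1$ with
$$e^R/\theta_R\le D^\kappa, \tag{2}$$
or $0$ if there is none. The constant $\kappa=\kappa(G,q,\gamma)>0$ is fixed in §5. Note that $R(D)\to\infty$ as $D\to\infty$.

**Theorem 2.** *The following hold with positive constants depending only on $G,S,\gamma$, and on $\varepsilon$ where indicated.*

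*(a) If $S$ is algebraic and $\|A\|_\gamma\le1$, then*
$$\frac1d\sum_j\exp\big(c\,|X_j(A)|^2\log D\big)\le2 .$$

*(b) Suppose that $S$ is algebraic and that $E$ is an invariant subspace of $L^2(M,\sigma)$, where $M$ is a homogeneous space of $G$ with invariant probability measure $\sigma$. If $a\in L^\infty(M)$ and $\|a\|_\infty\le1$, then*
$$\frac1d\sum_j\exp\big(c\,|X_j(a)|\sqrt{\log D}\big)\le2 .$$

*(c) Without assuming algebraicity, if $\|A\|_\gamma\le1$, then*
$$\#\{j:|X_j(A)|>\varepsilon\}\le C_\varepsilon\, d\,e^{-c_\varepsilon R(D)}.$$

Theorem 1(a),(b) follow by Markov's inequality, with $E=\mathcal H_s$, $D=d$, and $A$ the compression of multiplication by $a$. Here are further consequences.

- **Phase space.** Let $A$ be the compression to $\mathcal H_s$ of a classical pseudodifferential operator of order zero. Its commutators with Killing fields are bounded, so $\|A\|_\gamma$ is bounded uniformly in $s$. Since $\mathrm{SO}(3)$ is transitive on $S^*\mathbb S^2$, $\langle A\rangle$ equals the Liouville average of the principal symbol up to $O(1/s)$. Thus (c) gives quantum ergodicity in phase space for every free set of rotations, and (a) gives a power saving there for algebraic ones.
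- **Other spaces.** The theorem applies to every Laplace eigenspace of $M$ for the metric induced from $G$. For the eigenvalue $\lambda$ one has $D\ge c\sqrt\lambda$. This covers all spheres of dimension at least two.
- **Sparse families.** By (a) and Jensen's inequality, every nonempty set $J$ of indices satisfies
$$\frac1{|J|}\sum_{j\in J}|X_j(A)|^2\le \frac{\log(2d/|J|)}{c\log D}.$$
On $\mathbb S^2$, any $s^{1-o(1)}$ of the eigenfunctions therefore form a quantum ergodic family.
- **Generic rotations.** For almost every pair in $\mathrm{SO}(3)$, Kaloshin and Rodnianski [KR] proved $\theta_R\ge e^{-CR^2}$. For such pairs, (c) leaves $O_\varepsilon(se^{-c_\varepsilon\sqrt{\log s}})$ exceptions.

I do not improve the order $1/\log s$ of the variance itself, and I do not prove quantum unique ergodicity unconditionally. The method does reduce the latter to strong convergence. Write $\pi_s$ for the representation on $\mathcal H_s$ and $\lambda_\Gamma$ for the regular representation.

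**Theorem 3.** *Let $G=\mathrm{SO}(3)$. Suppose that $\limsup_s\|\pi_s(z)\|\le\|\lambda_\Gamma(z)\|$ for every $z\in\mathbb C[\Gamma]$. Then $\max_j|X_j(a)|\to0$ for every continuous $a$ and every choice of eigenbases.*

I do not know whether this hypothesis holds for any $S$. Theorems 1 and 2 do not use it.

### Method

We use the Chebyshev time average of [BLL], where it is estimated in Hilbert–Schmidt norm. We estimate it in operator norm on the tree, using the classical description of the adjacency operator as an isometry plus its adjoint. We can then take moments of order up to $\log D$.

The only deep input is the following theorem of Benoist and de Saxcé [BS, Theorem 1.2], due for $\mathrm{SU}(2)$ to Bourgain and Gamburd [BG].

**Spectral gap theorem.** *If $S$ is algebraic and generates a dense subgroup of $G$, then $\sum_{t\in S}t$ has norm less than $q+1$ on the space $L_0^2(G)$ of mean-zero functions.*

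## 2. The estimate on the tree

We treat two cases together.

- **Operator case:** $H=E$, $\mathcal A=\operatorname{End}(E)$ and $\|b\|_*=\|b\|_\gamma$.
- **Function case:** $H=L^2(M)\supset E$, $\mathcal A=L^\infty(M)$ and $\|b\|_*=\|b\|_\infty$.

In both cases $\pi$ is the representation on $H$. The notations $\alpha_h$, $\langle\cdot\rangle$ and $\|\cdot\|_\gamma$ apply to operators on $H$.

Let $\mathcal P$ be the $*$-algebra of finite sums $x=\sum_{g\in\Gamma}x_gu_g$, where $x_g\in\mathcal A$, the $u_g$ are unitaries multiplying as in $\Gamma$, and $u_gbu_g^*=\alpha_gb$. We regard $T$ as an element of $\mathcal P$. The algebra acts on $H$ by $\pi(x)=\sum x_g\pi(g)$. It also acts on $\ell^2(\Gamma;H)$ by $x\mapsto\hat x$, where
$$(\hat bf)(h)=(\alpha_{h^{-1}}b)f(h),\qquad(\hat u_gf)(h)=f(g^{-1}h).$$
Put $\|x\|_r=\|\hat x\|$. Compressing to functions supported at $1$ gives $\|x_1\|\le\|x\|_r$.

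Define $P_0=1$, $P_1=T/2$ and $P_{n+1}=TP_n-P_{n-1}$. Thus $P_n$ is the Chebyshev polynomial of the first kind evaluated at $T/2$. The time average is
$$\Phi_L(x)=\frac1L\sum_{n=1}^LP_nxP_n .$$
The same formula, with $\hat P_n$ in place of $P_n$, defines a positive map $\Phi_L$ on all bounded operators on $\ell^2(\Gamma;H)$.

For $t\in S$, let $\mu_{k,t}$ be the uniform probability measure on the $q^k$ reduced words of length $k$ that do not begin with $t$. In particular $\mu_{0,t}=\delta_1$. Put
$$\mu_{k,t}b=\sum_g\mu_{k,t}(g)\,\alpha_gb,\qquad m_k(b)=\max_{t\in S}\|\mu_{k,t}b\| .$$

**Proposition 4.** *For $b\in\mathcal A$ and integers $K,L\ge1$,*
$$\|\Phi_L(b)\|_r\le2\sqrt{K/L}\,\|b\|+m_K(b), \tag{3}$$
$$\|\Phi_L(b)\|_r\le\frac2{\sqrt L}\sum_{k\ge0}m_k(b). \tag{4}$$
*If $b=a-v$, where $0\le a\le1$ and $v\in[0,1]$ is a scalar, and if $m=m_K(b)$, then*
$$\|\Phi_L(b)\|_r\le m+K/L+2\sqrt{(v+m)K/L}. \tag{5}$$

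**Proof.** Fix an end of the tree with vertex set $\Gamma$ and edges $\{h,th\}$, $t\in S$. Each vertex $h$ then has one parent $h^+$ and $q$ children. Define $Vf(h)=q^{-1/2}f(h^+)$. Its adjoint is $q^{-1/2}$ times the sum over children, so
$$V^*V=1,\qquad \hat T=V+V^* .$$
Hence $\|\hat T\|\le2$, $\|\hat P_n\|\le1$, and $\Phi_L$ is a contraction. The projections $Q_k=V^kV^{*k}$ decrease with $k$. Put
$$F_k=Q_k-Q_{k+1}=V^kF_0V^{*k}.$$

*Step 1: a wave spends bounded time in the range of each $F_k$.* To $f\in\ell^2(\Gamma;H)$ associate the odd sequence $(f_j)_{j\in\mathbb Z}$ with $f_j=F_0V^{*(j-1)}f$ for $j\ge1$. Then $\|f_j\|=\|F_{j-1}f\|$ for $j\ge1$, so $\sum_{j\in\mathbb Z}\|f_j\|^2\le2\|f\|^2$.

The identities $V^*V=1$ and $F_0V=0$ give $(\hat Tf)_j=f_{j-1}+f_{j+1}$ for all $j\in\mathbb Z$. Therefore $(\hat P_nf)_j=\frac12(f_{j-n}+f_{j+n})$, and
$$\sum_{n\ge1}\|F_k\hat P_nf\|^2\le\frac12\sum_{n\ge1}\big(\|f_{k+1-n}\|^2+\|f_{k+1+n}\|^2\big)\le\|f\|^2 .$$
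This proves
$$0\le\Phi_L(F_k)\le1/L. \tag{6}$$
Let $F=Q_k-Q_l$ with $k<l$. For any bounded $Y$, Cauchy–Schwarz gives
$$|\langle\Phi_L(FY)f,f'\rangle|\le\|Y\|\,\|f\|\,\langle\Phi_L(F)f',f'\rangle^{1/2}.$$
By (6), and by taking adjoints,
$$\|\Phi_L(FY)\|,\ \|\Phi_L(YF)\|\le\sqrt{(l-k)/L}\,\|Y\|. \tag{7}$$

*Step 2: compression by $Q_k$ averages the observable.* Put
$$b_k=V^{*k}\hat bV^k,\qquad B_k=Q_k\hat bQ_k=V^kb_kV^{*k}.$$
The operator $b_k$ multiplies $f(h)$ by the average of $\alpha_{h'^{-1}}b$ over the descendants $h'$ of $h$ in generation $k$. If $h^+=t^{-1}h$, these descendants are the $g^{-1}h$ with $g\in\operatorname{supp}\mu_{k,t}$. Thus
$$b_k(h)=\alpha_{h^{-1}}(\mu_{k,t}b),\qquad\|B_k\|\le m_k(b). \tag{8}$$

*Step 3: telescoping.* For $k<l$,
$$B_k-B_l=(Q_k-Q_l)B_k+Q_lB_k(Q_k-Q_l). \tag{9}$$
By (7) and (8),
$$\|\Phi_L(B_k-B_l)\|\le2\sqrt{(l-k)/L}\;m_k(b). \tag{10}$$
Since $B_0=\hat b$, the choice $(k,l)=(0,K)$ gives (3). If the series in (4) converges, then $\|B_k\|\to0$, and summing (10) with $l=k+1$ gives (4).

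For (5), put $Q=Q_K$ and $F=1-Q$. Then
$$\hat b=Q\hat bQ+F\hat bF+F\hat aQ+Q\hat aF .$$
Here $\|Q\hat bQ\|\le m$ and $-F\le F\hat bF\le F$. Also $\|\hat aQ\|^2=\|Q\hat a^2Q\|\le\|Q\hat aQ\|\le v+m$. Now apply (6) and (7). ∎

## 3. Mixing

We will use the following elementary fact twice. If $\varphi:G\to\mathbb C$ satisfies $|\varphi|\le1$ and has $\gamma$-Hölder constant at most $1$, then
$$|\varphi(1)|\le C\|\varphi\|_{L^1}^{\gamma/(\gamma+\dim G)}. \tag{11}$$
Indeed, averaging over a ball of radius $r\le1$ gives $|\varphi(1)|\le r^\gamma+Cr^{-\dim G}\|\varphi\|_{L^1}$, and one optimizes in $r$.

**Lemma 5.** *There is a sequence $\omega_k\to0$, depending only on $G,S,\gamma$, such that $m_k(b)\le\omega_k\|b\|_\gamma$ whenever $\langle b\rangle=0$. If $S$ is algebraic, then $\omega_k\le Ce^{-ck}$, and there is $\beta>0$ such that*
$$\|\mu_{k,t}b\|_{L^2}\le Ce^{-\beta k}\|b\|_{L^2}\qquad(b\in L^2_0(M)). \tag{12}$$

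**Proof.** Let $W_k\in\mathbb C[\Gamma]$ be the sum of all reduced words of length $k$. The relations $W_1^2=W_2+q+1$ and $W_1W_k=W_{k+1}+qW_{k-1}$ for $k\ge2$ give
$$\sum_{k\ge0}W_kz^k=(1-z^2)(1-zW_1+qz^2)^{-1}.$$
Let $\rho$ be a unitary representation with $\|\rho(W_1)\|<q+1$. For $y$ in the spectrum of $\rho(W_1)$, both roots of $\zeta^2-y\zeta+q$ have modulus at most some fixed $r\in[\sqrt q,q)$. Hence $\|\rho(W_k)\|\le2(k+1)r^k$. Iterating the identity
$$q^k\mu_{k,t}=W_k-t\,q^{k-1}\mu_{k-1,t^{-1}}$$
gives
$$\|\rho(\mu_{k,t})\|\le q^{-k}\sum_{j\le k}\|\rho(W_j)\|\le C_\rho e^{-\beta_\rho k}. \tag{13}$$

Every nontrivial irreducible representation $\rho$ of $G$ satisfies $\|\rho(W_1)\|<q+1$. Otherwise there would be a unit vector $\xi$ with $\rho(t)\xi=\pm\xi$ for all $t\in S$. By density $\xi$ would span a $G$-invariant line, whereas $G$ has no nontrivial one-dimensional representation. By (13) and the Peter–Weyl theorem, $\mu_{k,t}$ converges weakly to Haar measure.

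Let $\omega_k$ be the supremum of $|\int\varphi\,d\mu_{k,t}|$ over $t\in S$ and over all mean-zero $\varphi$ as in (11). This family is compact in $C(G)$, so $\omega_k\to0$. Taking $\varphi(h)=\langle(\alpha_hb)\xi,\xi'\rangle/\|b\|_\gamma$ with unit vectors $\xi,\xi'$ gives the bound on $m_k(b)$.

If $S$ is algebraic, the spectral gap theorem makes (13) applicable to the left and right regular representations on $L^2_0(G)$. The first contains $L^2_0(M)$, which gives (12). The second shows that $h\mapsto\int\varphi(hg)\,d\mu_{k,t}(g)$ has $L^2$ norm at most $Ce^{-\beta k}$. Applying (11) to this function gives $\omega_k\le Ce^{-ck}$. ∎

For a merely bounded function $b$, the numbers $m_k(b)$ need not decay. The next proposition replaces (4) in that situation.

In the function case, let $\mathcal N$ be the von Neumann algebra generated by the operators $\hat x$, $x\in\mathcal P$. This is the group–measure space algebra. Since $\sigma$ is invariant, the vector $\delta_1\otimes1$ defines a tracial state $\tau$ on $\mathcal N$, with $\tau(\hat x)=\int x_1\,d\sigma$.

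**Proposition 6.** *Let $S$ be algebraic. Let $b\in L^\infty(M)$ be real, with $\int b\,d\sigma=0$ and $\|b\|_\infty\le1$. Put $x=\Phi_L(b)$. Then, for all $L\ge1$ and all even $p\ge2$,*
$$\tau(\hat x^p)^{1/p}\le C\sqrt{p/L}.$$

**Proof.** The isometry $V$ does not belong to $\mathcal N$, so we first dominate the operators we need by elements of $\mathcal N$.

For $0\le w\in L^\infty(M)$ put $w'=\sum_{t\in S}\alpha_tw$. The multiplier $\widehat{w'}(h)$ is the sum of $\hat w$ over the neighbours of $h$. We have
$$V^*\hat wV\le\widehat{w'},\qquad V\hat wV^*\le\widehat{w'}.$$
The first inequality holds because $V^*\hat wV$ is the average of $\hat w$ over children. The second holds because Cauchy–Schwarz gives
$$\langle\hat wV^*f,V^*f\rangle\le\sum_h\langle\hat w(h^+)f(h),f(h)\rangle .$$

Let $U_{-1}=0$, $U_0=1$ and $U_{k+1}=U_k\hat T-U_{k-1}$. These are the Chebyshev polynomials of the second kind in $\hat T/2$, so $U_k\in\mathcal N$ and $\|U_k\|\le k+1$. For $k\ge1$ we have $V^{*k}\hat T=V^{*(k+1)}+V^{*(k-1)}$, and induction gives
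$$V^{*k}=V^*U_{k-1}-U_{k-2}.$$
Consequently
$$V^k\hat wV^{*k}\le Z_k(w):=2U_{k-1}\widehat{w'}U_{k-1}+2U_{k-2}\hat wU_{k-2}.$$
The operator $Z_k(w)$ is a positive element of $\mathcal N$, and $\tau(Z_k(w))\le Ck^2\int w\,d\sigma$.

Take $w_k=\sum_t(\mu_{k,t}b)^2$. By (8), $b_k^2\le\hat w_k$. Hence
$$B_k^2\le Z_k(w_k),\qquad Q_{k+1}B_k^2Q_{k+1}=V^{k+1}(V^*b_k^2V)V^{*(k+1)}\le Z_{k+1}(w_k').$$
Put $Y_k=Z_k(w_k)+Z_{k+1}(w'_k)$. By (12),
$$\tau(Y_k)\le Ck^2e^{-2\beta k}.$$
By (9),
$$|\langle(B_k-B_{k+1})f,f\rangle|\le\|F_kf\|\big(\|B_kf\|+\|B_kQ_{k+1}f\|\big).$$
It follows that for every $\eta>0$,
$$\pm(B_k-B_{k+1})\le\eta^{-1}F_k+\eta Y_k,\qquad \pm B_k\le\eta^{-1}+\eta Y_k. \tag{14}$$

Fix $K\ge1$, choose $J>K$ with $e^{\beta J}\ge L$, and write
$$\hat b=(B_0-B_K)+\sum_{k=K}^{J-1}(B_k-B_{k+1})+B_J .$$
Apply $\sqrt L\,\Phi_L$. Bound the first term by (10). Bound the others by (14) with $\eta=L^{-1/2}e^{\beta k}$, $K\le k\le J$, together with (6). This gives
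$$\pm\sqrt L\,\hat x\le2\sqrt K+\sum_{k\ge K}e^{-\beta k}+1+Y\le C_0\sqrt K+Y,\qquad Y=\sum_{k=K}^Je^{\beta k}\Phi_L(Y_k).$$
Here $0\le Y\in\mathcal N$. Since $\tau(\Phi_L(Y_k))\le\tau(Y_k)$, we have $\tau(Y)\le Ce^{-\beta K/2}$.

Let $\Pi_\pm\in\mathcal N$ be the spectral projection of $\pm\sqrt L\,\hat x$ for the interval $(C_0\sqrt K+1,\infty)$. Compressing the last inequality gives $\Pi_\pm\le\Pi_\pm Y\Pi_\pm$, so
$$\tau(\Pi_\pm)\le\tau(Y)\le Ce^{-\beta K/2}.$$
As $K$ is arbitrary, the spectral distribution of $\sqrt L\,\hat x$ under $\tau$ has mass at most $Ce^{-cy^2}$ outside $[-y,y]$, uniformly in $L$. Integrating this tail bound proves the proposition. ∎

## 4. Trace estimates

**Lemma 7.** *For every noncentral $g\in G$ and every unit vector $\xi\in E$,*
$$\int_G|\langle\pi(h^{-1}gh)\xi,\xi\rangle|\,dh\le CD^{-c}\theta(g)^{-C},$$
*with constants depending only on $G$.*

**Proof.** Passing to a finite cover, we may assume that $G$ is simply connected. Let $r$ be its rank.

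*Step 1: characters.* We show that an irreducible representation $\rho$ of dimension $d_\rho$ satisfies
$$|\chi_\rho(g)|/d_\rho\le Cd_\rho^{-c}\theta(g)^{-C}. \tag{15}$$
For $\mathrm{SO}(3)$ this is immediate from $\chi_s(\vartheta)=\sin((s+\frac12)\vartheta)/\sin(\vartheta/2)$.

In general, let $\rho_1,\dots,\rho_r$ be the fundamental representations, with unit highest weight vectors $\xi_i$. We may assume that $\rho$ is nontrivial. It is generated by a vector $\bigotimes_i\xi_i^{\otimes n_i}$. Choose $i$ with $n=n_i$ maximal. Weyl's dimension formula gives $n+1\le d_\rho\le Cn^C$. Put
$$\varphi_g(h)=1-|\langle\rho_i(h^{-1}gh)\xi_i,\xi_i\rangle|^2\in[0,1].$$
Schur's lemma gives $\int\rho(h^{-1}gh)\,dh=\chi_\rho(g)/d_\rho$. Testing on the generating vector yields
$$|\chi_\rho(g)|/d_\rho\le\int_Ge^{-n\varphi_g(h)/2}\,dh. \tag{16}$$

Suppose $\varphi_g\equiv0$. Then every $\rho_i(h)\xi_i$ is an eigenvector of $\rho_i(g)$. The eigenvalue is independent of $h$ by connectedness, and these vectors span. So $\rho_i(g)$ is scalar, and $g$ is central because the Lie algebra is simple.

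Thus the real-analytic function $g\mapsto\int\varphi_g\,dh$ vanishes only where $\|\operatorname{Ad}g-1\|^2_{HS}$ does. Łojasiewicz's inequality on the compact manifold $G$ gives
$$\|\varphi_g\|_\infty\ge c\,\theta(g)^C.$$

Choose homomorphisms $\iota_1,\dots,\iota_m:\mathbb R/\mathbb Z\to G$ whose images have product $G$. To find them, take circles whose tangent directions span the Lie algebra, so that their product contains a neighbourhood of $1$, and repeat the list enough times.

For each $h$, the function $\varphi_g(h\iota_1(t_1)\cdots\iota_m(t_m))$ is a trigonometric polynomial of degree bounded in terms of $G$, with supremum $\|\varphi_g\|_\infty$. By the Remez inequality, such a polynomial is at most $\eta$ times its supremum on a set of measure at most $C\eta^c$. Integrating over $h$ gives
$$\big|\{h:\varphi_g(h)\le\eta\|\varphi_g\|_\infty\}\big|\le C\eta^c.$$
With $\eta=(n\|\varphi_g\|_\infty)^{-1/2}$, this bounds (16) by $C(n\|\varphi_g\|_\infty)^{-c}$. This proves (15).

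*Step 2: general vectors.* Let $\phi(h)=\langle\pi(h)\xi,\xi\rangle$. Decomposing $\xi$ into irreducible constituents and using Schur orthogonality gives $\|\phi\|_{L^2}\le D^{-1/2}$.

The function $|\phi|^2$ is the diagonal matrix coefficient of $\xi\otimes\bar\xi$. Let $\nu_\rho$ be the squared norm of the $\rho$-isotypic component of this vector. Then
$$\sum_\rho\nu_\rho=1,\qquad\nu_\rho=d_\rho\int\overline{\chi_\rho}\,|\phi|^2\,dh\le d_\rho^2/D .$$
There are at most $y^r$ irreducible representations with $d_\rho\le y$. By (15),
$$\int|\phi(h^{-1}gh)|^2\,dh=\sum_\rho\nu_\rho\frac{\chi_\rho(g)}{d_\rho}\le\frac{y^{r+2}}D+Cy^{-c}\theta(g)^{-C}.$$
Take $y=D^{1/(2r+4)}$ and apply Cauchy–Schwarz. ∎

For $x\in\mathcal P$ put
$$\operatorname{tr}(x)=\frac1d\sum_j\langle\pi(x)\psi_j,\psi_j\rangle .$$

**Lemma 8.** *For $b\in\mathcal A$ and $g\in\Gamma\setminus\{1\}$,*
$$|\operatorname{tr}(bu_g)|\le C_1D^{-c_1}\theta(g)^{-C_1}\|b\|_*,$$
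*where $c_1,C_1>0$ depend only on $G,\gamma$. In the function case, $\operatorname{tr}(b)=\int b\,d\sigma$.*

**Proof.** In the function case, let $k_y=\sum_j\overline{\psi_j(y)}\psi_j$ be the reproducing vector of $E$ at $y\in M$. Invariance of $E$ gives $k_{hy}=\pi(h)k_y$. Hence $\|k_y\|^2=\sum_j|\psi_j(y)|^2$ is constant, equal to $d$. This proves the last assertion. For a fixed $o\in M$,
$$\operatorname{tr}(bu_g)=\frac1d\int_Gb(ho)\,\langle\pi(h^{-1}gh)k_o,k_o\rangle\,dh,$$
and Lemma 7 applies with $\xi=k_o/\sqrt d$.

In the operator case we may assume that $b=b^*$ and $\|b\|_\gamma\le1$. Consider
$$\varphi(h)=\tfrac1d\operatorname{Tr}\big((\alpha_hb)\pi(g)\big)=\tfrac1d\operatorname{Tr}\big(b\,\pi(h^{-1}gh)\big).$$
The first expression shows that $\varphi$ satisfies the hypotheses of (11). Evaluating the second in an eigenbasis of $b$ and using Lemma 7 gives $\|\varphi\|_{L^1}\le CD^{-c}\theta(g)^{-C}$. Now (11) bounds $\varphi(1)=\operatorname{tr}(bu_g)$. ∎

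## 5. Proofs of the theorems

Choose $C_2\ge C_1$ with $C_1(q+1)^Re^R\le e^{C_2R}$ for all $R\ge1$. Set $\kappa=c_1/C_2$ in (2), and write $R=R(D)$. If $R\ge1$, then
$$(q+1)^R\,C_1D^{-c_1}\theta_R^{-C_1}\le e^{-R}. \tag{17}$$

If $S$ is algebraic, then
$$R(D)\ge c\log D-1. \tag{18}$$
This is the standard height argument, also used in [BLL]. Let the integer $m$ clear the denominators of all $\operatorname{Ad}t$, $t\in S$. For $g\ne1$ of length at most $n$, the matrix $m^n(\operatorname{Ad}g-1)$ is nonzero. Its entries are algebraic integers in a fixed number field, and all their conjugates have modulus at most $C^n$. A nonzero entry has field norm of modulus at least $1$. So $\theta_n\ge e^{-Cn}$, which gives (18).

Write $\|X(b)\|_p=(d^{-1}\sum_j|X_j(b)|^p)^{1/p}$.

**Proposition 9.** *Let $b=b^*\in\mathcal A$, with $\langle b\rangle=0$ and $\|b\|_*\le1$. Let $L\ge2$ and $x=\Phi_L(b)$. If $p\ge2$ is even and $2Lp\le R$, then*
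$$\|X(b)\|_p\le16\Big(\big|\operatorname{tr}\big((x^p)_1\big)\big|^{1/p}+e^{-2L}\Big)\le16\big(\|x\|_r+e^{-2L}\big). \tag{19}$$
*Consequently, if $\|x\|_r+e^{-2L}\le\varepsilon/50$, then*
$$\#\{j:|X_j(b)|>\varepsilon\}\le d\,\exp\Big(2-\frac R{2L}\Big). \tag{20}$$

**Proof.** Write $\pi(P_n)\psi_j=y_n\psi_j$. The $y_n$ are real and $y_{2n}=2y_n^2-1$, so
$$y_n^2+y_{2n}^2=4y_n^4-3y_n^2+1\ge\tfrac7{16}.$$
Summing over $n\le L/2$ gives
$$\frac1L\sum_{n=1}^Ly_n^2\ge\frac{7\lfloor L/2\rfloor}{32L}\ge\frac1{16}.$$
This holds for every eigenvalue of $\pi(T)$, including those outside $[-2,2]$.

We have $\langle\pi(x)\psi_j,\psi_j\rangle=X_j(b)\,L^{-1}\sum_{n=1}^Ly_n^2$. Jensen's inequality for the self-adjoint operator $\pi(x)$ therefore gives, for every even $p$,
$$|X_j(b)/16|^p\le\langle\pi(x^p)\psi_j,\psi_j\rangle. \tag{21}$$

The norm $|z|_*=\sum_g\|z_g\|_*$ on $\mathcal P$ is submultiplicative, because $\|\cdot\|_*$ is submultiplicative and $\alpha$-invariant. Since $|T|_*\le q$, the recursion for $P_n$ gives $|P_n|_*\le(q+1)^n$. Thus $x^p$ is supported on words of length at most $2Lp\le R$, and $|x^p|_*\le(q+1)^R$. By Lemma 8 and (17),
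$$\operatorname{tr}(x^p)\le\big|\operatorname{tr}\big((x^p)_1\big)\big|+e^{-2Lp}.$$
Average (21) over $j$ and use $\|(x^p)_1\|\le\|x\|_r^p$. This proves (19).

For (20), let $p$ be the largest even integer at most $R/(2L)$. If $p=0$ the bound is trivial. Otherwise $\|X(b)\|_p\le16\varepsilon/50\le\varepsilon/e$, and Markov's inequality bounds the count by $de^{-p}$. ∎

### Proof of Theorem 2

Take real and imaginary parts, subtract means and divide by $2$. It then suffices to treat $b$ as in Proposition 9. In (a) and (b) we may assume that $D$ is large, since otherwise the claims hold for small $c$. Then $R\ge c\log D$ by (18).

**(a)** By (4) and Lemma 5, $\|\Phi_L(b)\|_r\le CL^{-1/2}$. For even $p\le R/4$, use (19) with $L=\lfloor R/(2p)\rfloor$ to get
$$\|X(b)\|_p\le C\sqrt{p/R}.$$
For $p>R/4$ the same bound holds because $|X_j(b)|\le1$. Therefore, for small $c$,
$$\frac1d\sum_je^{cR|X_j(b)|^2}\le1+\sum_{k\ge1}\frac{(2cC^2k)^k}{k!}\le2.$$

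**(b)** By Lemma 8, $\operatorname{tr}((x^p)_1)=\tau(\hat x^p)$. Proposition 6 and the first inequality in (19), with the same $L$, give
$$\|X(b)\|_p\le Cp/\sqrt R$$
for even $p\le R/4$. The bound is trivial for larger $p$. It extends to odd $p$ by monotonicity, with a larger constant. Expanding $\exp(c\sqrt R\,|X_j(b)|)$ in its power series finishes the proof.

**(c)** Choose $K$ with $\omega_K\le\varepsilon/100$. Then choose $L\ge2$ with $2\sqrt{K/L}+e^{-2L}\le\varepsilon/100$. Neither choice depends on $E$ or $b$. By (3) and Lemma 5, the bound (20) applies. ∎

### Proof of Theorem 1(c)

Let $\Omega$ be a cap with $\sigma(\Omega)\ge v/2$, and put $b=1_\Omega-\sigma(\Omega)$. For $0<r\le1$ there are functions $0\le a_-\le1_\Omega\le a_+\le1$ with Lipschitz constants at most $1/r$ and with $\int(a_+-a_-)\,d\sigma\le Cr$. Lemma 5 gives $m_K(b)\le C(r+\omega_K/r)$. Optimizing in $r$ gives $m_K(b)\le Ce^{-cK}$, uniformly in $\Omega$.

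Choose $1\le K\le C\log(1/\varepsilon v)$ with $m_K(b)\le10^{-4}\varepsilon v$. Put $L=\lceil C'K/(\varepsilon^2v)\rceil$. If the constant $C'$ is large enough, (5) gives
$$\|\Phi_L(b)\|_r+e^{-2L}\le\varepsilon\sigma(\Omega)/200 .$$
By (20) in the function case, and by (18),
$$\#\Big\{j:|X_j(1_\Omega)|>\frac{\varepsilon\sigma(\Omega)}4\Big\}\le Cd\exp\Big(-\frac{c\,\varepsilon^2v\log d}{\log(1/\varepsilon v)}\Big). \tag{22}$$

Now take the caps whose centres lie in a $c\varepsilon v$-net and whose radii are multiples of $c\varepsilon v$, together with the whole sphere. There are $O((\varepsilon v)^{-3})$ of them. If $c$ is small, every cap $\Omega$ of area at least $v$ satisfies $\Omega_-\subset\Omega\subset\Omega_+$ for two of these caps, with $\sigma(\Omega_+\setminus\Omega_-)\le\varepsilon v/4$. In particular both have area at least $v/2$.

Discard every $j$ counted in (22) for some cap of this finite family with area at least $v/2$. For each remaining $j$,
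$$(1-\varepsilon/4)^2\sigma(\Omega)\le\int_\Omega|\psi_j|^2\,d\sigma\le(1+\varepsilon/4)^2\sigma(\Omega).$$
Hence $|X_j(1_\Omega)|\le\varepsilon\sigma(\Omega)$. ∎

### Proof of Theorem 3

By uniform approximation it suffices to treat a real polynomial $b$ on $\mathbb S^2$ of mean zero and degree at most $m$. Work in the function case. Fix $L\ge2$ and an even $p$, and put $x=\Phi_L(b)$.

The coefficients of $x^p$ are polynomials of degree at most $mp$. Hence
$$x^p=\sum_{i=1}^ny_iz_i,\qquad n=(mp+1)^2,$$
where $z_i\in\mathbb C[\Gamma]$ and the $y_i$ are orthonormal spherical harmonics with $\|y_i\|_\infty\le\sqrt n$.

Conjugation by the unitary $f(h)\mapsto\pi(h)f(h)$ turns $\hat z$, for $z\in\mathcal P$, into $\sum_gz_g\pi(g)\otimes\lambda_\Gamma(g)$ on $L^2(\mathbb S^2)\otimes\ell^2(\Gamma)$. In this model $x^p$ sends $1\otimes f$ to $\sum_iy_i\otimes\lambda_\Gamma(z_i)f$. Therefore $\|\lambda_\Gamma(z_i)\|\le\|x\|_r^p$ for every $i$.

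By (21), $|X_j(b)/16|^p\le\sqrt n\sum_i\|\pi_s(z_i)\|$ for every $j$. The hypothesis now gives
$$\limsup_{s\to\infty}\max_j|X_j(b)|\le16\,(mp+1)^{3/p}\,\|\Phi_L(b)\|_r .$$
Let $p\to\infty$. Then use (3), letting first $L\to\infty$ and then $K\to\infty$. By Lemma 5 the right side tends to zero. ∎
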